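\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Critical Phase of Bond Percolation on Growing Trees with Arbitrary Attachment Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bond percolation is studied on growing random trees whose attachment kernel is an
arbitrary, possibly random, function of the degree. The only assumptions are that the
tree has a Malthusian growth rate and that its degree exponent $\gamma$ exceeds $2$.
For every open bond probability $p$, the tail of the cluster size distribution $n_s$ is
determined up to a factor $s^{o(1)}$. Its exponent is proved to be
$\tau=\min\{\gamma,\,1+\psi^{-1}\}$, where $\psi$ is the fractal exponent of the root
cluster. This gives a necessary and sufficient condition for the scaling relation
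$\tau=1+\psi^{-1}$ of Hasegawa and Nemoto, and an explicit point $p^\dagger$ that divides
the critical phase. Above $p^\dagger$ the power law holds with an exact amplitude, and
the rescaled cluster sizes converge almost surely. Below $p^\dagger$ the exponent $\tau$
is constant, and the root cluster can be smaller than the largest cluster by a power of
the system size. This happens for heavy-tailed fitness, and for the Barab\'asi--Albert
kernel altered only at the powers of two.
\end{abstract}
\maketitle

\section{introduction}

Networks that grow one node at a time percolate differently from static random graphs.
Their giant component can emerge through a transition of infinite order, and below the
threshold the cluster sizes follow a power law over a whole interval of the open bond
probability $p$ \cite{Callaway,DMS}. Such an interval is called a {\it critical phase}.
Growing trees \cite{KR} are the basic setting in which to study it, since there it can
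fill the entire range $0<p<1$.

Hasegawa and Nemoto \cite{HN} examined the tree with the linear attachment kernel, whose
degree exponent is $\gamma=3+\alpha$. They computed that the mean size of the root
cluster grows with the number $N$ of nodes as $N^\psi$, where
$\psi=[1+(1+\alpha)p]/(2+\alpha)$. With a closure approximation taken from
\cite{Pietsch}, they found that the number of clusters of size $s$ per node behaves as
$n_s\propto s^{-\tau}$, with
\begin{equation}
\tau=1+\psi^{-1}. \label{relation}
\end{equation}
Their simulations supported the finite size scaling form
\begin{equation}
n_s(N)=N^{-\psi\tau}f(sN^{-\psi}). \label{fss}
\end{equation}
They also proposed that (\ref{relation}) holds widely. The argument has two steps:
(i) the largest cluster, of size $s_{\max}(N)\approx N^{\psi_{\rm L}}$, lies at the
{\it natural cutoff} where $N\sum_{k\ge s}n_k\simeq1$, and (ii) $\psi_{\rm L}=\psi$.

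The rigorous work at fixed $p$ known to us concerns uniform or linear attachment. On the
uniform tree $n_s$ is proportional to a Yule--Simon law, and the ranked cluster sizes
divided by $N^p$ converge almost surely \cite{BB,GY}. For linear kernels, limit theorems
for the root cluster were proved in \cite{Baur,DHW}, and the exponent $1/\psi$ appears in
the tail of PageRank \cite{BO}. For networks with loops, the largest cluster has been
determined for uniform attachment \cite{BBHR} and for graphs with independent bonds that
mimic linear attachment \cite{MS,JMM}. General kernels were treated by Berzunza
\cite{Berzunza}, who expressed the exponent of the root cluster as a ratio of Malthusian
parameters when $p\to1$. That paper leaves the other clusters open, noting that a cluster
is no longer a Markov process.

In this paper we solve the problem for general kernels and every fixed $p$. The kernel
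need not be monotone or regular, and it may vary randomly from node to node. Let
$\bar P(k)$ be the limiting fraction of nodes with at least $k$ children. We prove that
\begin{equation}
\sum_{k\ge s}n_k=s^{o(1)}\max_{1\le k\le s}\Big(\frac ks\Big)^{1/\psi}\bar P(k),
\qquad\text{so that}\qquad \tau=\min\{\gamma,\,1+\psi^{-1}\}. \label{main}
\end{equation}
Step (i) above turns out to be always valid, whereas step (ii) and (\ref{relation}) can
fail. When $\gamma>1+\psi^{-1}$ we obtain the amplitude of the power law and prove
(\ref{fss}) in summed form. For linear kernels this replaces the closure approximation by
a proof. For sublinear kernels it shows that $n_s$ is asymptotically a pure power,
although the degree distribution decays faster than any power.

Several ideas are borrowed. The continuous-time description of the tree follows
\cite{RTV}, and closed bonds are treated as neutral mutations as in
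\cite{BU,Berzunza}; see \cite{Taib} for general branching processes with such mutations.
A competition between the degree tail and a multiplicative mechanism is familiar from
linear recursions on Galton--Watson trees \cite{JO}, where moment inequalities of the
type (\ref{sumineq}) are also used. Poisson limits for the largest families of a
branching population appear in \cite{DMM}.

\section{model}

Each node $v$ receives an independent copy $A^v$ of a random sequence
$A=(A_0,A_1,\dots)$ of positive numbers, which we call the kernel. Its entries may be
dependent or deterministic. The {\it weight} of $v$ is $A^v_k$ when $v$ has $k$ children.
The tree T$_1$ is the root alone, and T$_{N+1}$ arises by linking a new node to a node of
T$_N$ chosen with probability proportional to its weight. The model of \cite{HN} is
$A_k=k+1+\alpha$. Each new bond is independently open with probability $p\in(0,1)$, and
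it keeps its state as the tree grows.

We write $s_0(N)$ and $s_{\max}(N)$ for the sizes of the root cluster and of the largest
cluster of T$_N$, and $K_N(s)$ for the number of clusters of size at least $s$. The
symbols $c,C$ denote positive constants that do not depend on $s,k,t,N$.

In continuous time, let each node produce children at a rate equal to its weight. Its
$k$th child is then born at age $\sigma_k=\sum_{j<k}E_j/A_j$, where the $E_j$ are
independent standard exponentials. Let $D(t)$ be its number of children at age $t$, and
let $Z(t)$ be the size of the tree at time $t$. At the time $u_N$ when $Z$ reaches $N$,
the tree is T$_N$. Put
\begin{equation}
\phi_k(\theta)=\E e^{-\theta\sigma_k}=\E\prod_{j<k}\frac{A_j}{A_j+\theta},\qquad
\xi_\theta=\sum_{k\ge1}e^{-\theta\sigma_k},\qquad
m(\theta)=\E\xi_\theta=\sum_{k\ge1}\phi_k(\theta).
\end{equation}
Our standing assumption is the following.

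\medskip
\noindent{\bf (H)} {\it There is $\lambda>0$ with $m(\lambda)=1$, and
$\bar P(k):=\phi_k(\lambda)$ satisfies}
\begin{equation}
\gamma:=1+\liminf_{k\to\infty}\frac{\log(1/\bar P(k))}{\log k}\in(2,\infty].
\end{equation}

Set $\theta^\dagger=\lambda/(\gamma-1)\in[0,\lambda)$. By Jensen's inequality,
$\phi_k(\theta)\le\bar P(k)^{\theta/\lambda}$ for $\theta\le\lambda$. Hence $m$ is
finite, continuous and strictly decreasing on $(\theta^\dagger,\infty)$. By monotone
convergence it is right-continuous on $[0,\infty)$, with $m(0)=\infty$. We can therefore
define
\begin{equation}
\mu=\min\{\theta>0:\ p\,m(\theta)\le1\}\in(0,\lambda),\qquad
\psi=\frac\mu\lambda,\qquad q=\frac1\psi>1,\qquad
p^\dagger=\frac1{m(\theta^\dagger)}\in[0,1). \label{defs}
\end{equation}
Note that $p\,m(\nu)<1$ for $\nu>\mu$, and that
\begin{equation}
p>p^\dagger\iff\mu>\theta^\dagger\iff q<\gamma-1. \label{equiv}
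\end{equation}
When (\ref{equiv}) holds, $p\,m(\mu)=1$. Minkowski's inequality gives
\begin{equation}
\|\xi_\theta\|_r\le\sum_k\phi_k(r\theta)^{1/r}\le\sum_k\bar P(k)^{1/r}<\infty
\qquad(1<r<\gamma-1,\ \ r\theta\ge\lambda). \label{ximoment}
\end{equation}

We use the following form of the law of large numbers for general branching processes
\cite{Nerman,Doney}.

\medskip
\noindent{\bf (N)} {\it Let individuals have i.i.d.\ lives, with birth ages forming a
point process of non-lattice intensity. Let $\zeta_\theta$ be the sum of $e^{-\theta a}$
over the birth ages $a$ of one individual. Suppose that $\E\zeta_\kappa=1$, that
$\E\zeta_\theta<\infty$ for some $0<\theta<\kappa$, and that $\E\zeta_\kappa^r<\infty$
for some $r>1$. Then $e^{-\kappa t}$ times the number of individuals born by time $t$
converges almost surely (a.s.) to a finite limit, which is a.s.\ positive on survival.
Let $\chi\ge0$ be a c\`adl\`ag function of age, determined by the life of the individual,
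with $\E\sup_te^{-\theta t}\chi(t)<\infty$. Then, a.s.\ on survival, the population
average of $\chi$ converges to $\int_0^\infty\kappa e^{-\kappa t}\E\chi(t)\,dt$.}
\medskip

By (\ref{ximoment}) this applies to the tree with $\kappa=\lambda$, so that
\begin{equation}
e^{-\lambda t}Z(t)\to Z_\infty\in(0,\infty)\quad\text{a.s.} \label{Zlimit}
\end{equation}
The choice $\chi=\one\{D\ge k\}$ identifies $\bar P(k)$ as the limiting fraction of nodes
with at least $k$ children. Thus $\gamma$ is the degree exponent.

\section{derivation of $\psi$ and $\tau$}

\subsection{The root cluster}

Let $Y(t)$ be the size of the root cluster at time $t$, and let $t_s$ be the time at
which it reaches $s$. Splitting at the root gives
\begin{equation}
Y(t)=1+\sum_{k:\,\sigma_k\le t}B_kY^{(k)}(t-\sigma_k). \label{split}
\end{equation}
Here the $B_k$ are Bernoulli variables of mean $p$ and the $Y^{(k)}$ are copies of $Y$,
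all independent of each other and of $(\sigma_k)$. Summing over generations and using
$\one\{u\le t\}\le e^{\nu(t-u)}$, we have
\begin{equation}
y(t):=\E Y(t)\le e^{\nu t}\sum_{n\ge0}[p\,m(\nu)]^n=C_\nu e^{\nu t}
\qquad(\nu>\mu). \label{mean}
\end{equation}
Markov's inequality at integer times and the Borel--Cantelli lemma give
$\limsup t^{-1}\log Y(t)\le\mu$ a.s.

If $0<\nu<\mu$, then $p\sum_{k\le k_0}\phi_k(\nu)>1$ for some finite $k_0$. Keep only the
first $k_0$ children of every node. The remaining cluster is supercritical and satisfies
(N) with some $\kappa>\nu$. So $\liminf t^{-1}\log Y(t)\ge\nu$ with positive probability.
This probability is in fact one, because (\ref{split}) eventually contains infinitely
many independent copies of $Y$. Since $u_N\sim\lambda^{-1}\log N$ by (\ref{Zlimit}), we
obtain, a.s.,
\begin{equation}
Y(t)=e^{\mu t+o(t)},\qquad e^{-\lambda t_s}=s^{-q+o(1)},\qquad
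s_0(N)=N^{\psi+o(1)}. \label{growth}
\end{equation}

\subsection{Counting clusters}

Number the clusters in order of their birth times $0=b_1<b_2<\cdots$, and let $Y_i(t)$ be
the size of the $i$th cluster at age $t$. The $Y_i$ are i.i.d.\ copies of $Y$. To see
this, call the kernels, birth ages and bond states of the nodes of a cluster its history.
The whole process can be built from an i.i.d.\ sequence of histories, by starting the
$(i+1)$th at the earliest birth through a closed bond, among the first $i$ histories,
that has not yet been used.

Let $V_i(s)$ be the value of $e^{-\lambda t_s}$ for $Y_i$. With $U$ an independent
exponential time of rate $\lambda$, put
\begin{equation}
G(s)=\E V_1(s)=\Pb(Y(U)\ge s),\qquad \bar n_s=(1-p)G(s),\qquad
n_s=\bar n_s-\bar n_{s+1}.
\end{equation}
The $i$th cluster has at least $s$ nodes in T$_N$ exactly when
$e^{\lambda(u_N-b_i)}V_i(s)\ge1$. We write
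\begin{equation}
e^{\lambda(u_N-b_i)}=\eta_{N,i}\frac{a_N}{i},\qquad a_N=(1-p)N,\qquad
\eta_{N,i}=\frac{e^{\lambda u_N}/N}{(1-p)e^{\lambda b_i}/i}. \label{eta}
\end{equation}
The strong law for the bond states gives $i/Z(b_i)\to1-p$. By (\ref{Zlimit}), the
numerator and the denominator of $\eta_{N,i}$ then both tend to $1/Z_\infty$. So there is
an a.s.\ finite $M\ge1$ with $M^{-1}\le\eta_{N,i}\le M$ for all $N,i$. For each
$\eps\in(0,1)$ there is also an a.s.\ finite $I$ with $|\eta_{N,i}-1|\le\eps$ for
$N,i>I$. In terms of
\begin{equation}
L_s(a)=\sum_{i\ge1}\one\{aV_i(s)\ge i\},
\end{equation}
it follows that, for all $s$,
\begin{gather}
L_s(a_N/M)\le K_N(s)\le L_s(Ma_N), \label{rough}\\
L_s((1-\eps)a_N)-J\le K_N(s)\le L_s((1+\eps)a_N)+J\qquad(N>I), \label{fine}
\end{gather}
where $J=\#\{i\le I:\ Ma_NV_i(s)\ge1\}\le I$. For deterministic $a$, the variable
$L_s(a)$ is a sum of independent indicators with mean $\E\lfloor aV_1(s)\rfloor$. Hence
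\begin{equation}
aG(s)-\E\min\{aV_1(s),1\}\le\E L_s(a)\le aG(s). \label{Lmean}
\end{equation}
For fixed $s$, Chernoff's bound and the Borel--Cantelli lemma give
$L_s((1\pm\eps)a_N)/N\to(1\pm\eps)\bar n_s$ a.s. By (\ref{fine}),
$K_N(s)/N\to\bar n_s$ a.s., so $n_s$ is the limiting number of clusters of size $s$ per
node.

\subsection{The tail of the cluster size distribution}

We now compare $G(s)$ with
\begin{equation}
H(s)=\max_{1\le k\le s}(k/s)^q\bar P(k).
\end{equation}

{\it Lower bound.} Fix $0<\nu<\mu$. By (\ref{growth}) there is $c\in(0,1]$ such that
$\Pb(Y(t)\ge ce^{\nu t})\ge1/2$ for all $t\ge0$. Given $k\le s$, define $w\ge0$ by
$(pk/4)ce^{\nu w}=s$. Let $Q$ count the indices $j\le k$ with $B_j=1$ and
$Y^{(j)}(w)\ge ce^{\nu w}$. It is binomial with mean at least $pk/2$, and it is
independent of $\sigma_k$. The Paley--Zygmund inequality gives
\[
\Pb(Q\ge pk/4)\ge\frac14\,\frac{\E Q}{1+\E Q}\ge\frac p{12}.
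\]
On this event $t_s\le\sigma_k+w$. Therefore
\[
G(s)\ge\frac p{12}\bar P(k)e^{-\lambda w}
=\frac p{12}\bar P(k)\Big(\frac{pck}{4s}\Big)^{\lambda/\nu}.
\]
Maximizing over $k$, and taking $\nu$ close to $\mu$, we find
$G(s)\ge c_\eps s^{-\eps}H(s)$ for every $\eps>0$.

{\it A recursion for truncated moments.} Let $r>1$ and $\eps>0$. If $S$ is a finite sum
of independent bounded variables $X_j\ge0$, then
\begin{equation}
\E S^r\le(1+\eps)\sum_j\E X_j^r+C(\E S)^r, \label{sumineq}
\end{equation}
with $C$ depending only on $r$ and $\eps$. Indeed $S^r=\sum_jX_jS^{r-1}$, and
$S^{r-1}\le(1+\delta)X_j^{r-1}+C_\delta(S-X_j)^{r-1}$ for any $\delta>0$. By independence,
\[
\E S^r\le(1+\delta)\sum_j\E X_j^r+C_\delta\,\E S\,\E S^{r-1}.
\]
By the inequalities of Jensen and Young, the last term is at most
$\delta\E S^r+C'_\delta(\E S)^r$. A small $\delta$ gives (\ref{sumineq}).

Fix $s\ge1$ and set
\[
h(t)=\E\min\{Y(t),s\}^r,\qquad \Lambda(t)=1+\sum_{\sigma_k\le t}y(t-\sigma_k).
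\]
Condition on $(\sigma_k)$, and take $X_0=1$ and $X_k=B_k\min\{Y^{(k)}(t-\sigma_k),s\}$ for
$\sigma_k\le t$. Then $\min\{Y(t),s\}\le S$, and the conditional mean of $S$ is at most
$\Lambda(t)$. We use (\ref{sumineq}) when $\Lambda(t)<s$, and the trivial bound $s^r$
otherwise. Since $\Lambda\ge1$, the term $X_0^r$ can be absorbed in the constant, and
\begin{equation}
h(t)\le(1+\eps)p\,\E\sum_{\sigma_k\le t}h(t-\sigma_k)+C\,\E\min\{\Lambda(t),s\}^r.
\label{recursion}
\end{equation}

{\it Upper bound.} Take $1<r<q$, $\mu<\nu<\lambda/r$ and $(1+\eps)p<1$. Average
(\ref{recursion}) over $t=U$. As $m(\lambda)=1$, the first term on the right becomes
$(1+\eps)p\,\E h(U)$. This is finite, so it can be moved to the left:
\begin{equation}
\E\min\{Y(U),s\}^r\le C\,\E\min\{\Lambda(U),s\}^r. \label{absorb}
\end{equation}
Let $D_s=\min\{D,s\}$, with value $0$ at negative ages. By (\ref{mean}),
\begin{equation}
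\min\{\Lambda(t),s\}\le C_\nu\Big[1+\sum_{k\le s:\,\sigma_k\le t}e^{\nu(t-\sigma_k)}\Big]
=C_\nu\Big[1+D_s(t)+\nu\int_0^\infty e^{\nu u}D_s(t-u)\,du\Big].
\end{equation}
The sum may be stopped at $k=s$ because the bracket already exceeds $s$ when $D(t)\ge s$.
Lack of memory gives $\|D_s(U-u)\|_r=e^{-\lambda u/r}\|D_s(U)\|_r$. Since
$\nu<\lambda/r$ and $\|D_s(U)\|_r^r\ge\bar P(1)>0$, Minkowski's inequality turns
(\ref{absorb}) into
\begin{equation}
\E\min\{Y(U),s\}^r\le C\,\E\min\{D(U),s\}^r\qquad(1<r<q). \label{compare}
\end{equation}
Now $\Pb(D(U)\ge k)=\bar P(k)\le(s/k)^qH(s)$ for $k\le s$. Markov's inequality yields
\begin{equation}
G(s)\le Cs^{-r}\sum_{k\le s}k^{r-1}\bar P(k)\le Cs^{q-r}H(s)\sum_{k\ge1}k^{r-q-1}.
\end{equation}
The series converges, and $r$ can be taken arbitrarily close to $q$. Together with the
lower bound, this proves $G(s)=s^{o(1)}H(s)$.

Define $\tau=1+\liminf_{s}\log(1/\bar n_s)/\log s$, in parallel with $\gamma$. On the one
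hand $H(s)\ge\max\{\bar P(1)s^{-q},\bar P(s)\}$. On the other hand $H(s)\le Cs^{-r}$ for
every $r<\min\{q,\gamma-1\}$. These bounds identify $\tau$, and we arrive at the main
result.

\begin{theorem}\label{exponents}
Assume (H), let $0<p<1$, and let $\psi$ and $p^\dagger$ be given by (\ref{defs}). Almost
surely $s_0(N)=N^{\psi+o(1)}$, and $K_N(s)/N\to\bar n_s=\sum_{k\ge s}n_k$ for every $s$.
The limit satisfies (\ref{main}). In particular
\begin{equation}
\tau=\begin{cases}\gamma,&p\le p^\dagger,\\ 1+\psi^{-1},&p>p^\dagger.\end{cases}
\end{equation}
The $\liminf$ defining $\tau$ is a limit if $\gamma\ge1+\psi^{-1}$, or if the $\liminf$
defining $\gamma$ is a limit. The relation (\ref{relation}) holds for all $p$ if and only
if $m(\theta)=\infty$ for all $0\le\theta<\lambda/(\gamma-1)$.
\end{theorem}

For the last assertion, note that (\ref{relation}) fails exactly when
$\mu<\theta^\dagger$. By (\ref{defs}), this occurs for some $p$ exactly when $m$ is finite
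somewhere below $\theta^\dagger$.

The theorem also locates the point $p_s$ at which the mean cluster size $\sum_ss^2n_s$
starts to diverge. If $\gamma>3$, then $\tau-3$ has the sign of $\lambda/2-\mu$, so
$p_s=1/m(\lambda/2)$.

\section{finite size scaling}

\subsection{The natural cutoff}

Let $s$ now vary with $N$, possibly along a subsequence. For limits in probability or in
law, we may restrict to an event of probability close to one on which $M$ and $I$ are
bounded by constants. If $N\bar n_s\to\infty$, then (\ref{fine}), (\ref{Lmean}) and
Chebyshev's inequality give $K_N(s)/(N\bar n_s)\to1$ in probability. If $N\bar n_s\to0$,
then (\ref{rough}) and Markov's inequality give $\Pb(K_N(s)=0)\to1$.

Suppose next that $\bar n_s=s^{1-\tau+o(1)}$. Put $\psi_{\rm L}=1/(\tau-1)$, and let
$\delta=\eps(\tau-1)$ with $\eps>0$ small. For $s=\lceil N^{\psi_{\rm L}-\eps}\rceil$,
\[
\Pb\big(L_s(N^{-\delta/2}a_N)=0\big)\le\exp\big(-N^{\delta/2+o(1)}\big),
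\]
which is summable in $N$. For $s=\lceil N^{\psi_{\rm L}+\eps}\rceil$,
\[
\Pb\big(L_s(N^{\delta/2}a_N)\ge1\big)\le N^{-\delta/2+o(1)},
\]
which is summable along the powers of two. Eventually $M\le N^{\delta/2}$, and
$s_{\max}(N)$ is nondecreasing. So (\ref{rough}) gives
$s_{\max}(N)=N^{\psi_{\rm L}+o(1)}$ a.s.

Suppose in addition that $\gamma<1+q$ and $N\bar n_s\to z\in(0,\infty)$. Then
$a_N=s^{\gamma-1+o(1)}$, so $a_NV_i(s)\to0$ a.s.\ for each $i$ by (\ref{growth}). This has
three consequences. The term $J$ in (\ref{fine}) tends to zero. The success probabilities
of the indicators in $L_s((1\pm\eps)a_N)$ tend to zero uniformly. By (\ref{Lmean}), their
sum tends to $(1\pm\eps)z$. Hence $L_s((1\pm\eps)a_N)$ is asymptotically Poisson with this
mean, and we can let $\eps\to0$. We have proved the following.

\begin{theorem}\label{cutoff}
Assume (H), and let $N\to\infty$ with $s$ depending on $N$.

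(i) If $N\bar n_s\to\infty$, then $K_N(s)/(N\bar n_s)\to1$ in probability. If
$N\bar n_s\to0$, then $\Pb(s_{\max}(N)<s)\to1$.

(ii) If the $\liminf$ defining $\tau$ is a limit, then a.s.\
$s_{\max}(N)=N^{\psi_{\rm L}+o(1)}$, where
\begin{equation}
\psi_{\rm L}=\frac1{\tau-1}=\max\Big\{\psi,\frac1{\gamma-1}\Big\}.
\end{equation}

(iii) If moreover $\gamma<1+\psi^{-1}$ and $N\bar n_s\to z\in(0,\infty)$, then $K_N(s)$
converges in law to a Poisson variable of mean $z$.
\end{theorem}

In case (iii) the root cluster is smaller than the largest one by a power of $N$. The
exponent $\psi_{\rm L}$ is then that of the natural cutoff of the degrees, as in the
subcritical phase of static scale-free graphs \cite{Janson}.

\subsection{Amplitude and scaling function above $p^\dagger$}

Let $p>p^\dagger$, and fix $r$ with $q<r<\gamma-1$. By (\ref{equiv}) and (\ref{ximoment}),
we have $p\,m(\mu)=1$, $\mu>\theta^\dagger$ and $\E\xi_\mu^r<\infty$. The root cluster is
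a.s.\ infinite and satisfies (N) with $\kappa=\mu$. Thus
\begin{equation}
W=\lim_{t\to\infty}e^{-\mu t}Y(t)\in(0,\infty)\quad\text{a.s.}
\end{equation}
The limits below will be dominated by $W^*=\sup_te^{-\mu t}Y(t)=\sup_sse^{-\mu t_s}$. We
show in three steps that $\E(W^*)^r<\infty$.

First we bound $W$. Let $\mathcal U$ be the renewal measure of the probability law
$pe^{-\mu u}d\E D(u)$. Then $e^{-\mu t}y(t)=\int_{[0,t]}e^{-\mu(t-u)}\mathcal U(du)$. A
renewal measure is uniformly bounded on unit intervals, so $y(t)\le Ce^{\mu t}$ and
$\Lambda(t)\le Ce^{\mu t}(1+\xi_\mu)$. The number $g=\sup_te^{-r\mu t}h(t)$ is finite, and
(\ref{recursion}) gives
\[
g\le(1+\eps)p\,m(r\mu)\,g+C\,\E(1+\xi_\mu)^r.
\]
Since $p\,m(r\mu)<1$, a small $\eps$ bounds $g$ uniformly in the truncation level $s$.
Fatou's lemma gives $\E W^r<\infty$.

Second, we show that a large cluster is very unlikely to stall. Choose $a>0$ with
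$\Pb(\min_{k\le8/p}A_k<a)\le1/8$. Call a time {\it good} if at least half of the nodes of
the root cluster then have weight at least $a$. Let $\mathcal B_s$ be the event that some
time in $[t_s,t_{s+1})$ is not good. We claim that
\begin{equation}
\Pb(\mathcal B_s)\le Ce^{-cs}. \label{bad}
\end{equation}
The successive bonds created by nodes of the cluster are independently open. Their number
up to time $t_{s+1}$ is therefore a sum of $s$ independent geometric variables of mean
$1/p$. Except with exponentially small probability it is at most $2s/p$, and then at most
$s/4$ nodes of the cluster have more than $8/p$ children. The kernels of the successive
nodes of the cluster are i.i.d. Except with exponentially small probability, at most $s/4$
of the first $s$ nodes have $\min_{k\le8/p}A_k<a$. All the remaining nodes have weight at
least $a$, which proves (\ref{bad}).

Third, let $\mathcal F_t$ be the past of the root cluster, including the kernels of its
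nodes. If $t_s$ is good, at least $s/2$ nodes will have their next child after an
exponential time of rate at least $a$. Each such child joins the cluster with probability
$p$ and starts a new copy of $Y$, and these copies occupy disjoint sets of nodes. Hence
\[
\E[W\mid\mathcal F_{t_s}]\ge\frac s2\,e^{-\mu t_s}\frac{pa}{a+\mu}\,\E W
\qquad\text{if $t_s$ is good.}
\]
It follows that
$W^*\le C\sup_s\E[W\mid\mathcal F_{t_s}]+\sup_ss\one_{\mathcal B_s}$. Doob's inequality
and (\ref{bad}) give $\E(W^*)^r<\infty$.

{\it The amplitude.} We have $s^qG(s)=\E(se^{-\mu t_s})^q$ and $se^{-\mu t_s}\to W$. By
dominated convergence,
\begin{equation}
\bar n_s\sim Bs^{-q},\qquad B=(1-p)\,\E W^q\in(0,\infty). \label{tail}
\end{equation}
To pass from the tail to $n_s$ itself, suppose that
\begin{equation}
A_k\le F+Ck\quad\text{for all $k$, where $F$ is an integrable random variable.}
\label{linear}
\end{equation}
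Let $R(t)$ be the total weight of the root cluster. Take $\chi(t)=A_{D(t)}$ and
$\theta^\dagger<\theta<\mu$. Then $\sup_te^{-\theta t}\chi(t)\le F+C\xi_\theta$ is
integrable. Since $\chi$ is the jump rate of $D$, (N) gives
\[
\frac{R(t)}{Y(t)}\to\mu\int_0^\infty e^{-\mu t}\E A_{D(t)}\,dt=\mu\,m(\mu)=\frac\mu p
\quad\text{a.s.}
\]
In the identity $\Pb(Y(U)=s)=\E\int\lambda e^{-\lambda t}\one\{Y(t)=s\}\,dt$, the times
that are not good contribute at most $\Pb(\mathcal B_s)$. On the good times we multiply
and divide by $pR(t)$, which is the jump rate of $Y$. The compensation formula then
replaces the integral by a value at the jump out of level $s$:
\begin{equation}
s^{q+1}\,\Pb(Y(U)=s)
=\lambda\,\E\Big[(se^{-\mu t_{s+1}})^q\,\frac{s\,\one_{\Gamma_s}}{pR(t_{s+1}-)}\Big]
+O(s^{q+1}e^{-cs}).
\end{equation}
Here $\Gamma_s$ is the event that the times just before $t_{s+1}$ are good. The variable
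in brackets is at most $2(W^*)^q/(pa)$. By (\ref{bad}) and the Borel--Cantelli lemma,
$\Gamma_s$ holds for all large $s$, so this variable tends a.s.\ to $W^q/\mu$. Thus
$n_s=(1-p)\Pb(Y(U)=s)\sim qBs^{-q-1}$.

{\it The scaling function.} We no longer assume (\ref{linear}). Let
$S_i(N)=Y_i(u_N-b_i)$, with value $0$ before the cluster is born. Let $W_i$ and $W_i^*$ be
the copies of $W$ and $W^*$ belonging to $Y_i$. By (\ref{eta}),
\begin{equation}
\frac{S_i(N)}{N^\psi}\to X_i:=W_i\Big(\frac{(1-p)\eta_i}{i}\Big)^\psi>0,\qquad
\frac{S_i(N)}{N^\psi}\le W_i^*\Big(\frac Mi\Big)^\psi,
\end{equation}
where $\eta_i=\lim_N\eta_{N,i}$ tends to $1$ as $i\to\infty$. The series
$\sum_i(W_i^*)^ri^{-r\psi}$ has finite mean. So the convergence holds a.s.\ in $\ell^r$,
and hence also for all larger $r$.

Let $\Phi(x)=\#\{i:X_i\ge x\}$. The condition $X_i\ge x$ reads
$\eta_i(1-p)x^{-q}W_i^q\ge i$. Put $L(z)=\sum_i\one\{zW_i^q\ge i\}$. As in (\ref{fine}),
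$\Phi(x)$ lies between the two values $L((1\pm\eps)(1-p)x^{-q})$, up to a finite error
that does not depend on $x$. Chernoff's bound at integer $z$ and monotonicity give
$L(z)/z\to\E W^q$ a.s.\ as $z\to\infty$. This determines $\Phi$ near zero and completes
the proof of the next theorem.

\begin{theorem}\label{sharp}
Assume (H) and $p^\dagger<p<1$, and put $B=(1-p)\E W^{1/\psi}\in(0,\infty)$.

(i) $\bar n_s\sim Bs^{-1/\psi}$. Under (\ref{linear}), moreover,
$n_s\sim\psi^{-1}B\,s^{-1-1/\psi}$.

(ii) Almost surely, $N^{-\psi}(S_i(N))_{i\ge1}\to(X_i)_{i\ge1}$ in $\ell^r$ for every
$r>1/\psi$, and all $X_i$ are positive. In particular
$s_{\max}(N)/N^\psi\to\max_iX_i\in(0,\infty)$.

(iii) Almost surely, $K_N(xN^\psi)\to\Phi(x)$ at every continuity point $x>0$ of $\Phi$.
The function $\Phi$ vanishes for $x>\max_iX_i$, and $\Phi(x)\sim Bx^{-1/\psi}$ as
$x\to0$.
\end{theorem}

Part (iii) is the form (\ref{fss}), summed over $s\ge xN^\psi$, for a single realization.
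The random function $\Phi(x)$ takes the place of $\int_x^\infty f$.

\section{examples}

{\it Linear kernels.} For $A_k=k+1+\alpha$ we have $m(\theta)=(1+\alpha)/(\theta-1)$ when
$\theta>1$, and $\phi_k(\theta)\asymp k^{-\theta}$. Thus $\lambda=2+\alpha$,
$\mu=1+(1+\alpha)p$, $\gamma=3+\alpha$ and $p^\dagger=0$. Theorem~\ref{sharp} applies at
every $p$, with the exponents predicted in \cite{HN}. For $\gamma>3$ the formula
$p_s=1/m(\lambda/2)$ gives their value $(\gamma-3)/[2(\gamma-2)]$.

{\it Sublinear kernels.} If $A$ is deterministic and $A_k=o(k)$, then $\phi_k(\theta)$
decays faster than any power of $k$ for every $\theta>0$. So (H) and (\ref{linear}) hold,
with $\gamma=\infty$ and $p^\dagger=0$. For all $p$,
\begin{equation}
n_s\sim\frac\lambda\mu B\,s^{-1-\lambda/\mu},\qquad m(\lambda)=1,\quad m(\mu)=1/p.
\end{equation}
For $A_k=1$ we have $\psi=p$, and $W$ is a standard exponential. Then
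$B=(1-p)\Gamma(1+1/p)$, in agreement with the Yule--Simon law \cite{GY}.

{\it Monotone kernels.} Let $A$ be deterministic and satisfy (H), with $A_k\to\infty$.
Then $\log(1+\lambda/A_k)/\log(1+\mu/A_k)\to q$, so
$\bar P(k)\le C\phi_k(\mu)^{q-\eps}$. Also $k\phi_k(\mu)\le m(\mu)\le1/p$. Hence
$\gamma\ge1+q$. A monotone kernel is either bounded or tends to infinity. With the
previous example, (\ref{relation}) therefore holds at all $p$ for every deterministic
monotone kernel satisfying (H).

{\it A deterministic counterexample.} Take the Barab\'asi--Albert kernel $A_k=k+1$, but set
$A_k=1$ whenever $k$ is a power of two. The factors removed from $\phi_k(\theta)$ have a
convergent product, and each inserted factor equals $1/(1+\theta)$. Thus
\[
\phi_k(\theta)\asymp k^{-\rho(\theta)},\qquad\rho(\theta)=\theta+\log_2(1+\theta).
\]
Let $\rho(\theta_0)=1$. The function $m$ is finite for $\theta>\theta_0$ and diverges as
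$\theta\downarrow\theta_0$. So (H) holds with $\lambda>\theta_0$ and
$\gamma=1+\rho(\lambda)$. Since $\rho(\theta)/\theta$ is strictly decreasing,
$\theta^\dagger=\lambda/\rho(\lambda)>\theta_0$. Hence $p^\dagger>0$. For $p<p^\dagger$ we
have $\mu<\theta^\dagger$, so that $\tau<1+\psi^{-1}$ and $\psi_{\rm L}>\psi$.

{\it Heavy-tailed fitness.} Let $F>0$ satisfy $\Pb(F>x)=x^{-\beta+o(1)}$ with $\beta>1$.
For $A_k=F$ we have $m(\theta)=\E F/\theta$ and
$\bar P(k)=\E[F/(F+\lambda)]^k=k^{-\beta+o(1)}$. Therefore
\begin{equation}
\psi=p,\qquad\tau=1+\min\{\beta,1/p\},\qquad\psi_{\rm L}=\max\{p,1/\beta\},\qquad
p^\dagger=1/\beta.
\end{equation}
For the additive fitness model $A_k=k+F$ \cite{ER}, we have $m(\theta)=\E F/(\theta-1)$ and
$\lambda=1+\E F$. Given $F$, the product in $\phi_k(\lambda)$ is comparable to
$\min\{F,1\}[(F+1)/(F+k)]^\lambda$, uniformly in $F$ and $k$. Averaging gives
$\bar P(k)=k^{-\min\{\beta,\lambda\}+o(1)}$, in line with \cite{LO}. Therefore
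\begin{equation}
\psi=\frac{1+p\,\E F}{1+\E F},\qquad\tau=1+\min\{\beta,\psi^{-1}\},\qquad
p^\dagger=\max\Big\{0,\frac{1+\E F-\beta}{\beta\,\E F}\Big\}.
\end{equation}
In both models (\ref{relation}) fails for $p<p^\dagger$, and Theorem~\ref{cutoff}(iii)
applies there. Both satisfy (\ref{linear}), so all of Theorem~\ref{sharp} holds for
$p>p^\dagger$.

{\it Multiplicative fitness.} Let $A_k=F(k+1)$ \cite{BiBa}, where $F>0$ has essential
supremum $1$ and $\E[F/(1-F)]>1$. Then $m(\theta)=\E[F/(\theta-F)]$ for $\theta\ge1$, and
$m(\theta)=\infty$ for $\theta<1$. Also $\bar P(k)=k^{-\lambda+o(1)}$ with $\lambda>1$.
Thus $\theta^\dagger=1$ and $p^\dagger=1/\E[F/(1-F)]$. The relation (\ref{relation}) holds
for all $p$. However, on $p\le p^\dagger$ both exponents freeze, at $\psi=1/\lambda$ and
$\tau=1+\lambda$.

\section{summary}

Under (H), a growing tree has a critical phase for all $0<p<1$, whatever its kernel. The
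cluster size distribution depends on the kernel, up to a factor $s^{o(1)}$, only through
the degree distribution and the exponent $\psi$. The largest cluster always lies at the
natural cutoff. The relation $\tau=1+\psi^{-1}$ holds precisely when
$\gamma\ge1+\psi^{-1}$. Above $p^\dagger$ the oldest clusters keep their lead, and the
power law has an exact amplitude. Below $p^\dagger$ the degree tail fixes $\tau$.

Some cases remain outside these results. Assumption (H) excludes superlinear kernels and
condensation. The amplitude is not determined for $p\le p^\dagger$, and the form
(\ref{fss}) is proved in summed form rather than for each $s$ separately. The proofs use
the absence of loops, which keeps clusters from merging. It would be interesting to know
whether the rule $\tau=\min\{\gamma,1+\psi^{-1}\}$ also governs the critical phase of
growing networks with loops and general kernels.

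\end{document}
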